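\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\frakA}{\mathfrak A}
\newcommand{\frakB}{\mathfrak B}
\newcommand{\frakF}{\mathfrak F}
\newcommand{\frakG}{\mathfrak G}
\newcommand{\frakH}{\mathfrak H}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\frakT}{\mathfrak T}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\bbN}{\mathbb N}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MTh}{\mathrm{MTh}}
\newcommand{\GF}{\mathrm{Gf}}
\newcommand{\IN}{\mathrm{in}}
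\newcommand{\edg}{\mathrm{edg}}
\newcommand{\lein}{\sqsubseteq_\IN}
\newcommand{\nlein}{\not\sqsubseteq_\IN}
\newcommand{\ltin}{\sqsubset_\IN}
\newcommand{\eqin}{\equiv_\IN}
\newcommand{\covin}{\vartriangleleft_\IN}

\begin{document}

\title[An Elementary Proof of the Transduction Hierarchy Theorem]
{An Elementary Proof of the Monadic Second-Order Transduction Hierarchy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumensath and Courcelle proved that monadic second-order transductions
arrange the classes of finite incidence structures in a chain of order
type $\omega+3$, whose levels are given by trees of fixed height, paths,
trees, and grids. We give a short proof of their theorem. The level of a
class is read off from the minors of an auxiliary graph, and all levels
are separated with a single exchange argument. The proof does not use the
Excluded Grid Theorem. Its deepest combinatorial prerequisites are the
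theorems of Menger and Ramsey.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{transduction} of monadic second-order logic ($\MSO$) colours a
structure, takes a fixed number of copies of it, and defines a new
structure inside the result. If a single transduction produces every
member of a class~$\calC$ from some member of a class~$\calK$, we may
regard $\calC$ as being no more complicated than~$\calK$. When structures
are given by their \emph{incidence structures,} so that formulae can
quantify over sets of tuples, this comparison has a simple outcome.
Blumensath and Courcelle~\cite{BC10} showed that every nonempty class of
finite structures is equivalent to exactly one term of the following
strictly increasing sequence:
\begin{itemize}
\item the trees of height at most~$n$, for $n=0,1,2,\dots$;
\item the paths;
\item the trees;
\item the grids.
\end{itemize}

Their proof has four substantial parts. Transductions of trees are turned
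into tree decompositions by way of a second width measure,
partition-width. The lower levels are separated by studying how a
transduction acts on vertices of large degree, and then counting coloured
trees. Further low levels are ruled out by putting tree decompositions
into a normal form, showing that this normal form is $\MSO$-definable, and
reducing its height one step at a time. Finally, the upper levels rest on
the Excluded Tree Theorem and the Excluded Grid Theorem of Robertson and
Seymour \cite{RS83,RS86}.

We know of no other complete proof. The closest later work is that of Chen
and M\"uller~\cite{CM}, who describe a similar hierarchy for a purely
combinatorial preorder, also using the two theorems of Robertson and
Seymour. For graphs given by their adjacency relation, the lower levels
are treated by Ganian et al.~\cite{GHNOO}. Boja\'nczyk and
Ohlmann~\cite{BO} obtain the whole chain in that setting for $\MSO$ with
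counting, and the theorem of~\cite{BC10} is one of their ingredients.

In this article we replace the first two parts by one observation: a tuple
has only one $i$-th entry, and this forbids three elements of the same
logical type to be linked to their tuples across the same vertex of a
tree. We replace the third part by a single contraction of a depth-first
tree. No decomposition has to be normalised or defined by formulae. For the
fourth part we pass from a graph to an auxiliary graph consisting of two
linked copies of it and one extra vertex. There, large tree-width forces
a large \emph{clique} minor, which is much easier to prove than the
Excluded Grid Theorem. This idea comes from Reed and Wood~\cite{RW12}, and
their construction has been used for lower bounds on $\MSO$
model checking~\cite{KT}. As we need no good bounds, we can simplify their
argument further. We also include a version of Diestel's
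proof~\cite{Die95} of the Excluded Tree Theorem, so that no result of
graph minor theory has to be quoted.

Sections \ref{Sect: prelim}~and~\ref{Sect: logic} fix notation and list
the textbook facts we use. Section~\ref{Sect: minors} contains the graph
theory and Section~\ref{Sect: transductions} the logic. The theorem is
stated in Section~\ref{Sect: hierarchy} and deduced in Sections
\ref{Sect: strict}~and~\ref{Sect: complete}. A reader who accepts the two
theorems of Robertson and Seymour, as is done in~\cite{BC10}, may skip all
proofs in Section~\ref{Sect: minors} except the first.

\section{Preliminaries}
\label{Sect: prelim}

We follow the notation of~\cite{BC10} and write $[n]:=\{0,\dots,n-1\}$.
Structures are finite, possibly empty, and considered up to isomorphism.
The members of a class have a common signature, consisting of finitely
many relation symbols of positive arity. The domain of~$\frakA$ is~$A$.

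\begin{defi}
Let $\frakA$ be a structure and $E$ the set of all tuples in its relations.

(a) The \emph{incidence structure} $\frakA_\IN$ has as domain the disjoint
union of $A$~and~$E$. Each relation of~$\frakA$ becomes a unary predicate
on~$E$ and, for each~$i$ below the maximal arity, there is the relation
\[
  \IN_i := \{\,(a,e)\in A\times E \mid
             a \text{ is the $i$-th entry of } e\,\}\,.
\]
For a class~$\calC$ we set $\calC_\IN:=\{\,\frakA_\IN\mid\frakA\in\calC\,\}$.

(b) The \emph{Gaifman graph} $\GF(\frakA)$ has vertex set~$A$. Two distinct
vertices are adjacent if they occur in a common tuple of~$E$.
\end{defi}

A \emph{graph} is a structure $\frakG=\langle V,\edg\rangle$ with $\edg$
symmetric and irreflexive, and $K_n$ is the clique with $n$~vertices.
\emph{Trees} are rooted, with $\edg$ leading from each vertex to its
successors. We ignore these directions when speaking of connectivity or of
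minors. The subtree of~$\frakT$ rooted at~$v$ is~$\frakT_v$. The
\emph{height} of a tree is the largest number of vertices on a path from
the root to a leaf, and $m^{<n}$ is the complete $m$-ary tree of
height~$n$. Thus $m^{<0}$ is empty and $m^{<1}$ is a single vertex.

An \emph{$X$--$Y$ path} is a path, possibly with only one vertex, that
meets~$X$ exactly in its first vertex and $Y$~exactly in its last one. We
use three classical facts (see \cite{DieBook,GRS}).
\begin{itemize}
\item Every connected graph has a \emph{depth-first tree,} that is, a
  spanning tree such that every edge of the graph joins a vertex to one of
  its ancestors.
\item \emph{Menger's Theorem.} If no set of fewer than $k$ vertices meets
  all $X$--$Y$ paths, then there are $k$ disjoint $X$--$Y$ paths.
\item \emph{Ramsey's Theorem,} in bipartite form. For every~$s$ there is a
  number $R(s)\geq s$ such that every $2$-colouring of a product
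  $X\times Y$ with $|X|,|Y|\geq R(s)$ is constant on some subset
  $X'\times Y'$ with $|X'|=|Y'|=s$.
\end{itemize}

\section{Monadic theories and transductions}
\label{Sect: logic}

\begin{defi}
A \emph{transduction}~$\tau$ with $c$~copies and $p$~parameters is given by
$\MSO$-formulae $\chi$, $\delta_j$, and $\varphi_{R,j_0,\dots,j_{r-1}}$,
where $R$ ranges over the output relations, $r$~is the arity of~$R$, and
$j,j_0,\dots,j_{r-1}\in[c]$. For an input~$\frakA$, every choice of
\emph{parameters} $P_0,\dots,P_{p-1}\subseteq A$ with
$\langle\frakA,\bar P\rangle\models\chi$ yields one output. Its domain is
\[
  \{\,(a,j)\in A\times[c] \mid
      \langle\frakA,\bar P\rangle\models\delta_j(a)\,\}\,,
\]
and elements $(a_0,j_0),\dots,(a_{r-1},j_{r-1})$ of this domain are related
by~$R$ if and only if
$\langle\frakA,\bar P\rangle\models\varphi_{R,j_0,\dots,j_{r-1}}(\bar a)$.
We call $a$ the \emph{origin} of $(a,j)$ and $j$ its \emph{copy number.}
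The class of all outputs for inputs from~$\calK$ is denoted by
$\tau(\calK)$, and we write
\[
  \calC\lein\calK \quad\text{if}\quad
  \calC_\IN\subseteq\tau(\calK_\IN)\ \text{ for some transduction }\tau\,.
\]
\end{defi}

Transductions are closed under composition \cite[Theorem~7.14]{CE12}.
Hence $\lein$ is a preorder, and our definition agrees with the one
in~\cite{BC10}, which performs colouring, copying, and interpretation in
three separate steps. Since unwanted outputs do no harm, we never have to
check that parameters are well chosen.

The \emph{rank} of a formula is its quantifier depth. We write
$\MTh_q(\frakA,\bar a)$ for the set of $\MSO$-formulae of rank at most~$q$
satisfied by the (possibly empty) tuple~$\bar a$ in~$\frakA$. The only
other fact from logic we need is the following
(see \cite{She75} or \cite[Chapter~7]{Lib04}).

\begin{thm}\label{Thm: union}
Fix a signature and a number~$q$.
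\begin{enumerate}[\upshape(a)]
\item For tuples~$\bar a$ of a fixed length, there are only finitely many
  theories $\MTh_q(\frakA,\bar a)$.
\item The theory $\MTh_q(\frakA\oplus\frakB,\bar a\bar b)$ of a disjoint
  union is determined by $\MTh_q(\frakA,\bar a)$ and
  $\MTh_q(\frakB,\bar b)$.
\end{enumerate}
\end{thm}

\section{Excluded minors and tree decompositions}
\label{Sect: minors}

A \emph{model} of~$\frakH$ in a graph~$\frakG$ is a family of disjoint,
nonempty, connected \emph{branch sets} $Z_v\subseteq V$, one for each
vertex~$v$ of~$\frakH$, such that an edge joins $Z_u$ to~$Z_v$ whenever
$u$~and~$v$ are adjacent. If there is a model, $\frakH$~is a \emph{minor}
of~$\frakG$.

\begin{defi}
A \emph{tree decomposition} of a structure~$\frakA$ is a family
$(U_t)_{t\in T}$ of \emph{bags} $U_t\subseteq A$, indexed by a
tree~$\frakT$, such that every tuple of a relation lies in some bag and,
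for every $a\in A$, the indices~$t$ with $a\in U_t$ form a nonempty
connected set. Its \emph{height} is that of~$\frakT$. Its \emph{width} is
the largest size of a bag (we omit the customary~$-1$). If $\frakT$ is a
path we speak of a \emph{path decomposition.}
\end{defi}

Intersecting all bags with a set gives a decomposition of the substructure
induced by that set. In a graph, the bags meeting a connected set have a
connected set of indices. Since pairwise intersecting subtrees of a tree
have a common vertex, every nonempty clique lies in a bag. In particular,
$\frakA$ and $\GF(\frakA)$ have the same tree decompositions.

We prove three results, each of which turns an excluded minor into a
decomposition. The first is essentially the characterisation of `stack
depth' in~\cite{CM}. It is proved by carrying out at once the contractions
that \cite{BC10} performs level by level, guided by a variant of the
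Horton--Strahler number.

\begin{prop}\label{Prop: height}
Let $\frakG$ be a connected graph in which every path has at most
$h$~vertices, and let $m\geq1$. If $m^{<n+1}$ is not a minor of~$\frakG$,
then $\frakG$ has a tree decomposition of height at most~$n$ and width at
most $m^h+h$.
\end{prop}
\begin{proof}
Let $\frakT$ be a depth-first tree of~$\frakG$. Its height is at most~$h$.
Let $\rho(v)$ be the largest~$j$ such that $m^{<j}$ has a model
in~$\frakT_v$ with $v$ in the branch set of the root. Then
$1\leq\rho(v)\leq n$. Every successor~$w$ of~$v$ satisfies
$\rho(w)\leq\rho(v)$, since we can add~$v$ to the branch set of the root.
Equality holds for fewer than $m$ successors, since otherwise their models
together with~$\{v\}$ would give a model of $m^{<\rho(v)+1}$.

Contract all edges of~$\frakT$ whose ends have the same value of~$\rho$.
The resulting tree has height at most~$n$, as $\rho$ strictly decreases
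along its edges. Each of its vertices is a subtree~$X$ of~$\frakT$ of
out-degree less than~$m$, so $|X|\leq m^h$. Let the bag~$U_X$ consist
of~$X$ and the ancestors of its root. Every edge of~$\frakG$ lies in a bag
because $\frakT$ is depth-first. A vertex~$v$ belongs to~$U_X$ if and only
if $X$ meets~$\frakT_v$, and these~$X$ form a connected set.
\end{proof}

The second result is the Excluded Tree Theorem \cite{RS83,BRST}. The proof
is Diestel's~\cite{Die95} (see also~\cite{Sey23}). We phrase it in terms
of vertex enumerations and submodularity, as is usual in algorithms for
path-width, e.g.,~\cite{Tam11}.

\begin{prop}\label{Prop: path}
If some tree~$\frakS$ with $k$ vertices is not a minor of the
graph~$\frakG$, then $\frakG$ has a path decomposition of width at most
$k+1$.
\end{prop}
\begin{proof}
For $X\subseteq V$, let $\partial X$ be the set of vertices in~$X$ with a
neighbour outside~$X$, and set $d(X):=|\partial X|$. Comparing the
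contributions of each vertex, we see that
\[
  d(X\cap Y)+d(X\cup Y)\leq d(X)+d(Y)\,.
\]
Call a set \emph{good} if it has an enumeration all of whose initial
segments~$Y$ satisfy $d(Y)\leq k$. If $V$ is good, with enumeration
$v_1,v_2,\dots$, then the bags
$\partial\{v_1,\dots,v_{i-1}\}\cup\{v_i\}$ form the desired decomposition.
So suppose that $V$ is not good. List the vertices of~$\frakS$ as
$s_1,\dots,s_k$ such that each but the first has exactly one earlier
neighbour. For $j=0,\dots,k$, we find a set~$X_j$ such that
\begin{enumerate}[(1)]
\item $X_j$ is maximal among the good sets~$X$ with $d(X)\leq j$;
\item the subtree on $s_1,\dots,s_j$ has a model
  $Z_1,\dots,Z_j\subseteq X_j$ in which every~$Z_i$ meets~$\partial X_j$.
\end{enumerate}
For $j=k$, this contradicts the hypothesis.

Let $X_0$ be any set satisfying~(1). Given $X_j$ with $j<k$, we have
$\partial X_j=\{z_1,\dots,z_j\}$ with $z_i\in Z_i$. Choose a vertex
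$z_{j+1}\notin X_j$. For $j=0$ the choice is arbitrary. For $j>0$ we take a
neighbour of~$z_i$, where $s_i$ is the earlier neighbour of~$s_{j+1}$. Set
$Z_{j+1}:=\{z_{j+1}\}$ and $X':=X_j\cup\{z_{j+1}\}$. Since
$\partial X'\subseteq\{z_1,\dots,z_{j+1}\}$, the set~$X'$ is good and
extends to a set~$X_{j+1}$ satisfying~(1).

We claim that $d(X)>j$ whenever $X'\subseteq X\subseteq X_{j+1}$. Take such
an~$X$ with $d(X)$ minimal, and an enumeration showing that $X_{j+1}$ is
good. For each initial segment~$Y$ we have $d(X\cup Y)\geq d(X)$, and
therefore $d(X\cap Y)\leq d(Y)\leq k$. Hence $X$~is good, and the
maximality of~$X_j$ gives $d(X)>j$.

Now we work in the subgraph induced by~$X_{j+1}$. Suppose that $D$ meets
all $X'$--$\partial X_{j+1}$ paths. Let $X$ be the union of~$D$ and those
components of $X_{j+1}\setminus D$ that meet~$X'$. These components avoid
$\partial X_{j+1}$. Hence $\partial X\subseteq D$, and $|D|>j$ by the
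claim. Menger's Theorem therefore provides $j+1$ disjoint
$X'$--$\partial X_{j+1}$ paths. Each starts in~$\partial X'$, so their
first vertices are $z_1,\dots,z_{j+1}$. Adding to each~$Z_i$ the path
starting at~$z_i$, we obtain~(2).
\end{proof}

The third result concerns the auxiliary graph from the introduction.

\begin{defi}
For a structure~$\frakA$, the graph $\widehat\frakA$ consists of two copies
$A\times\{0\}$ and $A\times\{1\}$ of $\GF(\frakA)$, an edge between $(a,0)$
and $(a,1)$ for each $a\in A$, and one further vertex, the \emph{apex,}
which is adjacent to all others.
\end{defi}

The apex only serves to make $\widehat\frakA$ connected. The next proof
follows Reed and Wood~\cite{RW12}, whose first step goes back
to~\cite{BBR}. They rely on tree-width duality, a density bound for clique
minors, and the Lov\'asz Local Lemma. We use balanced separators and
Ramsey's Theorem instead.

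\begin{lem}\label{Lem: separator}
For every $n\geq1$ there is a number~$k$ with the following property. If
$\frakG$ is a graph such that $K_n$ is not a minor of~$\widehat\frakG$, and
$W\subseteq V$, then there is a set~$D$ of at most $k$ vertices such that
no component of $\frakG-D$ contains more than half of~$W$.
\end{lem}
\begin{proof}
Let $N$ be obtained from~$n$ by applying the function~$R$ of Ramsey's
Theorem $n^4$~times, and set $k:=nN$. Call a connected set \emph{heavy} if
it contains more than half of~$W$. Any two heavy sets intersect. Assuming
that no set of at most $k$ vertices meets all heavy sets, we construct a
model of~$K_n$.

Take a depth-first tree~$\frakT$ of the heavy component of~$\frakG$ and a
deepest vertex~$v$ such that $\frakT_v$ is heavy. The path~$P$ from the
root to~$v$ meets every heavy set. Indeed, a heavy set avoiding~$P$ would
lie in a subtree~$\frakT_w$ with $w\notin P$, and such a subtree is either
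properly contained in~$\frakT_v$ or disjoint from it.

For a subpath~$I$ of~$P$, let $\lambda(I)$ be the least size of a set that
meets all heavy sets meeting~$I$. The function~$\lambda$ is subadditive, it
is at most~$1$ on single vertices, and $\lambda(P)>nN$. By repeatedly
cutting off the shortest initial segment with $\lambda\geq N$, we thus
obtain disjoint subpaths $P_1,\dots,P_n$ with $\lambda(P_i)=N$. A set of
fewer than $N$ vertices avoids some heavy set meeting~$P_i$ and some heavy
set meeting~$P_j$, and the union of these two is connected. By Menger's
Theorem there is, for all $i<j$, a family $\calQ_{ij}$ of $N$ disjoint
$P_i$--$P_j$ paths.

Apply Ramsey's Theorem to each pair of these families in turn, colouring
two paths according to whether they intersect. This shrinks the families to
$n$~paths each such that, for any two of them, either every path of the
first meets every path of the second, or no path of the first meets any
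path of the second. If the former happens for some pair, let
$X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be the paths of these two families.
Otherwise, pick paths $Q_{ij}\in\calQ_{ij}$ and set $X_i:=P_i$ and
$Y_i:=\bigcup_{j>i}Q_{ij}$. In both cases the sets
\[
  Z_i:=(X_i\times\{0\})\cup(Y_i\times\{1\})
\]
are disjoint and connected in~$\widehat\frakG$. For $i<j$, an edge joins
$Z_i$ to~$Z_j$ since $Y_i$ meets~$X_j$.
\end{proof}

Separators are turned into a decomposition by the usual recursion
(cf.~\cite{RS95}).

\begin{prop}\label{Prop: tree}
Let $n$ and $k$ be as in Lemma~\ref{Lem: separator}. If $K_n$ is not a
minor of~$\widehat\frakG$, then the graph~$\frakG$ has a tree decomposition
of width at most $3k+1$.
\end{prop}
\begin{proof}
We show by induction on~$|V|$ that, in addition, any given set~$W$ of at
most $2k+1$ vertices can be put into the root bag. If $|V|\leq3k+1$, one
bag suffices. Otherwise, enlarge~$W$ to size $2k+1$ and take~$D$ from the
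lemma. For each component~$C$ of $\frakG-D$, the set
$W_C:=(C\cap W)\cup D$ has at most $2k$ elements. In particular, $C\cup D$
omits a vertex of~$W$. By induction, the subgraph induced by $C\cup D$ has
a decomposition with $W_C$ in the root bag. We attach all these
decompositions to a new root with bag $W\cup D$.
\end{proof}

\section{Transductions, minors, and decompositions}
\label{Sect: transductions}

In this section we show that minors give lower bounds on the position of a
class, while decompositions characterise the upper bounds. That
transductions can produce minors is well known
(cf.\ \cite[Lemma~5.1]{BC10}).

\begin{defi}
$\calM(\calC)$ is the class of all graphs and all trees that are minors
of~$\widehat\frakA$ for some $\frakA\in\calC$.
\end{defi}

\begin{lem}\label{Lem: minors}
If $\calC$ contains a nonempty structure, then $\calM(\calC)\lein\calC$.
\end{lem}
\begin{proof}
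The empty structure contributes no additional minors, so let
$\frakA\in\calC$ be nonempty. A first transduction produces
$(\widehat\frakA)_\IN$ from~$\frakA_\IN$. The apex is a copy of an
arbitrary element. The vertices $(a,0)$ and $(a,1)$, and the edges joining
them to each other and to the apex, are copies of~$a$. An edge from $(a,l)$
to $(b,l)$ is a copy, indexed by $(i,j,l)$, of one tuple with $i$-th
entry~$a$ and $j$-th entry~$b$. Parameters mark the copies in use. The
relations are then first-order definable.

A second transduction produces $\frakH_\IN$ from~$\frakG_\IN$ whenever
$\frakH$ has a model $(Z_v)_v$ in~$\frakG$. Its parameters are the set~$F$
of edges inside branch sets, one vertex from each~$Z_v$, and one edge in
$Z_u\times Z_v$ for each pair $(u,v)$ in the edge relation of~$\frakH$. The
last two sets form the domain. The $i$-th entry of a chosen edge is the
chosen vertex connected by an $F$-path to its $i$-th entry in~$\frakG$.
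\end{proof}

The next theorem combines Lemma~5.2 and Theorem~5.5 of~\cite{BC10}, which
refine a result of Courcelle and Engelfriet~\cite{CE95}. The direction
$(\Leftarrow)$ is a standard encoding. For $(\Rightarrow)$, the choice of
bags and the appeal to the uniqueness of $i$-th entries also occur
in~\cite{BC10}. The difference is that we bound the bags directly, for an
arbitrary transduction.

\begin{thm}\label{Thm: width}
Let $\calK$ be a class of trees. Then $\calC\lein\calK$ if and only if
there is a number~$k$ such that every $\frakA\in\calC$ has a tree
decomposition of width at most~$k$ indexed by a tree in~$\calK$.
\end{thm}
\begin{proof}
Transductions translate between a tree and its incidence structure in both
directions, since an edge can be represented by a copy of its lower end.
Hence $\calC\lein\calK$ means that $\calC_\IN\subseteq\tau(\calK)$ for
some~$\tau$.

$(\Leftarrow)$ Let $(U_t)_{t\in T}$ be a decomposition of~$\frakA$ of width
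at most~$k$. Working down from the root, choose $\gamma:A\to[k]$ that is
injective on every bag. Represent an element~$a$ by $(t,\gamma(a))$, where
$t$~is the topmost index with $a\in U_t$. Represent a tuple~$\bar a$ by
$(t,\gamma(\bar a))$, for one index~$t$ whose bag contains~$\bar a$. This
takes one copy for each colour and a separate copy for each tuple of
colours of length at most the maximal arity. Parameters mark the copies in
use and the relations to which each tuple belongs. The $i$-th entry of a
tuple $(t,\bar g)$ is the element $(s,g_i)$, where $s$~is the first vertex
on the path from~$t$ to the root for which $(s,g_i)$ is in use. This is
expressible in~$\MSO$.

$(\Rightarrow)$ Suppose that $\tau$ has $c$~copies, $p$~parameters, and
formulae of rank at most~$q$, and that it produces $\frakA_\IN$ from
$\frakT\in\calK$ with parameters~$\bar P$. Write $o(x)\in T$ for the origin
of an element~$x$ of~$\frakA_\IN$. We put $a\in A$ into~$U_t$ if
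\[
  t=o(a)\,,\quad\text{or}\quad
  t \text{ lies on the path from $o(a)$ to $o(e)$, for some tuple $e$
  containing } a\,.
\]
The indices of the bags containing~$a$ form a connected set, and each
tuple~$e$ lies in~$U_{o(e)}$. So we have a tree decomposition, and it
remains to bound~$|U_t|$.

Fix~$t$. Let $\frakF$ be obtained from $\langle\frakT,\bar P\rangle$ by
marking~$t$, its predecessor, and its successors with three new predicates,
and deleting all edges at~$t$. The deleted edges are definable in~$\frakF$
without quantifiers. Hence we may read the formulae of~$\tau$ as formulae
of rank at most~$q$ about~$\frakF$. For $a\in A$, let $\frakB_a$ be the
component of~$\frakF$ containing~$o(a)$. Call $a,b\in A$ \emph{similar} if
they have the same copy number and
\[
  \MTh_q(\frakB_a,o(a))=\MTh_q(\frakB_b,o(b))\,.
\]
There are at most $c\theta$ similarity classes, where the number~$\theta$
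of possible theories depends only on $p$~and~$q$. We claim:
\begin{equation}\tag{$*$}
  \text{if $a\neq b$ are similar and the tuple $e$ contains $a$, then }
  o(e)\in B_a\cup B_b\,.
\end{equation}
To see this, let $\frakB$ be the substructure induced by $B_a\cup B_b$.
Then $\MTh_q(\frakB,o(a))=\MTh_q(\frakB,o(b))$. For $\frakB_a=\frakB_b$
this is the hypothesis. Otherwise it follows from
Theorem~\ref{Thm: union}, since corresponding summands of
$\langle\frakB_a,o(a)\rangle\oplus\frakB_b$ and
$\langle\frakB_b,o(b)\rangle\oplus\frakB_a$ have equal theories. If
$o(e)\notin B$, we add the remaining components and obtain, by the same
theorem,
\[
  \MTh_q(\frakF,o(a),o(e))=\MTh_q(\frakF,o(b),o(e))\,.
\]
Then $(a,e)\in\IN_i$ implies $(b,e)\in\IN_i$. But $e$ has only one $i$-th
entry. This proves~$(*)$.

Now suppose that $a_1,a_2,a_3$ are distinct similar elements of~$U_t$ whose
origins differ from~$t$. By definition of~$U_t$, some tuple~$e$
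containing~$a_1$ has its origin outside~$B_{a_1}$. By~$(*)$, this origin
lies in both $B_{a_2}$ and~$B_{a_3}$. Thus
$B_{a_1}\neq B_{a_2}=B_{a_3}$. By symmetry,
$B_{a_2}\neq B_{a_1}=B_{a_3}$, which is a contradiction. As at most
$c$~elements have origin~$t$, we conclude that $|U_t|\leq c+2c\theta$.
\end{proof}

\section{The hierarchy}
\label{Sect: hierarchy}

\begin{defi}
(a) We write $\calC\eqin\calK$ if $\calC\lein\calK\lein\calC$, and
$\calC\ltin\calK$ if $\calC\lein\calK$ but $\calK\nlein\calC$. If, in
addition, no class lies strictly between the two, we write
$\calC\covin\calK$.

(b) Let $\calT_n:=\{\,m^{<n}\mid m\in\bbN\,\}$. We denote by $\calP$,
$\calT_{\mathrm{bin}}$, $\calT_\omega$, and $\calG$ the classes of all
paths, binary trees, trees, and rectangular grids, respectively.
\end{defi}

\begin{rem}
We regard the members of~$\calP$ as trees rooted at one end. By
Lemma~\ref{Lem: minors}, the undirected paths form an equivalent class.
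\end{rem}

\begin{thm}[Blumensath and Courcelle {\cite[Theorem~6.4]{BC10}}]
\label{Thm: hierarchy}
The classes above satisfy
\[
  \emptyset\covin\calT_0\covin\calT_1\covin\dots\covin\calT_n\covin\dots
  \ltin\calP\covin\calT_\omega\eqin\calT_{\mathrm{bin}}\covin\calG\,,
\]
and every class of structures, over any signature, is $\eqin$-equivalent to
one of them.
\end{thm}

We show that these classes form a chain, that the chain is strict, and that
it represents every class. The relations~$\covin$ then follow, since a
class strictly between two neighbours would not be represented.

\begin{lem}\label{Lem: top}
$\calC\lein\calG$, for every class~$\calC$.
\end{lem}
\begin{proof}
Given $\frakA\in\calC$, number the elements of~$\frakA_\IN$ as
$x_0,x_1,\dots$ and represent~$x_u$ by the vertex $(u,u)$ of a sufficiently
large square grid. As parameters we take the set of these vertices, the
unary predicates of~$\frakA_\IN$, the sets
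$I_i:=\{\,(u,v)\mid(x_u,x_v)\in\IN_i\,\}$, and the set of horizontal edges.
The last one makes rows and columns definable. Then $(x_u,x_v)\in\IN_i$ if
and only if the row of $(u,u)$ meets the column of $(v,v)$ in a vertex
of~$I_i$.
\end{proof}

\begin{lem}\label{Lem: chain}
$\emptyset\lein\calT_n\lein\calT_{n+1}\lein\calP\lein\calT_\omega
\eqin\calT_{\mathrm{bin}}\lein\calG$, for all~$n$.
\end{lem}
\begin{proof}
The root-to-leaf paths of $m^{<n+1}$, listed from left to right, form a
path decomposition of width at most $n+1$. So $\calT_{n+1}\lein\calP$, by
Theorem~\ref{Thm: width}. Every tree is a minor of a binary tree, and
$m^{<n}$ is a minor of $m^{<n+1}$. So Lemma~\ref{Lem: minors} gives
$\calT_\omega\lein\calT_{\mathrm{bin}}$ and $\calT_n\lein\calT_{n+1}$. The
remaining relations are inclusions or instances of Lemma~\ref{Lem: top}.
\end{proof}

\section{The hierarchy is strict}
\label{Sect: strict}

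Theorem~\ref{Thm: width} reduces strictness to three familiar facts about
decompositions.

\begin{lem}\label{Lem: lower bounds}
Let $k,n\in\bbN$.
\begin{enumerate}[\upshape(a)]
\item $(k+1)^{<n+1}$ has no tree decomposition of width at most~$k$ and
  height at most~$n$.
\item $3^{<k+1}$ has no path decomposition of width at most~$k$.
\item $K_{k+1}$ has no tree decomposition of width at most~$k$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We use induction on~$n$. For $n=0$ there are no bags. For $n>0$, the
root bag avoids one of the $k+1$ copies of $(k+1)^{<n}$ below the root. As
this copy is connected, all bags meeting it belong to the subtree at a
single successor of the root of the decomposition. Hence the copy has a
decomposition of width at most~$k$ and height at most $n-1$, which is
impossible.

(b) We use induction on~$k$, the case $k=0$ being trivial. Discard the
empty bags and take a path in $3^{<k+1}$ from a vertex of the first bag to
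a vertex of the last one. It meets every bag, and it avoids one of the
three copies of~$3^{<k}$ below the root. Hence this copy has a path
decomposition of width at most $k-1$, which is impossible.

(c) Some bag contains the whole clique.
\end{proof}

\begin{prop}
$\emptyset\ltin\calT_n\ltin\calT_{n+1}\ltin\calP\ltin\calT_\omega
\ltin\calG$, for all~$n$.
\end{prop}
\begin{proof}
We have $\calT_n\nlein\emptyset$ since $\tau(\emptyset)=\emptyset$. By
Theorem~\ref{Thm: width}, parts (a)~and~(b) of the lemma give
$\calT_{n+1}\nlein\calT_n$ and $\calT_\omega\nlein\calP$. Since
$\calT_{n+2}\lein\calP$, it follows that $\calP\nlein\calT_{n+1}$. Finally,
the class of cliques lies below~$\calG$, by Lemma~\ref{Lem: top}, but not
below~$\calT_\omega$, by part~(c).
\end{proof}

\section{The hierarchy is complete}
\label{Sect: complete}

A nonempty class with no member other than the empty structure is
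equivalent to~$\calT_0$. Every other nonempty class falls under one of the
following four cases. This finishes the proof of
Theorem~\ref{Thm: hierarchy}.

\begin{thm}\label{Thm: level}
Let $\calC$ contain a nonempty structure, and set $\calM:=\calM(\calC)$.
\begin{enumerate}[\upshape(a)]
\item If $\calM$ contains all cliques, then $\calC\eqin\calG$.
\item If $\calM$ omits a clique but contains all trees, then
  $\calC\eqin\calT_\omega$.
\item If $\calM$ omits a tree but contains all paths, then
  $\calC\eqin\calP$.
\item If $\calM$ omits a path, then $\calC\eqin\calT_n$, for the
  largest~$n$ with $\calT_n\subseteq\calM$.
\end{enumerate}
\end{thm}
\begin{proof}
In~(d), let the omitted path have $h+1$ vertices. Then
$\calT_1\subseteq\calM$ and $\calT_j\nsubseteq\calM$ for $j>h$, so the
number~$n$ exists. In~(a), note that every grid is a minor of a clique.
Thus in each case the named class is contained in~$\calM$, and it lies
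below~$\calC$ by Lemma~\ref{Lem: minors}.

For the converse, we use Lemma~\ref{Lem: top} in~(a) and
Theorem~\ref{Thm: width} in the other cases. In (b)~and~(c), the
decompositions are obtained by applying Propositions
\ref{Prop: tree}~and~\ref{Prop: path}, respectively, to $\GF(\frakA)$, for
$\frakA\in\calC$. In~(d), fix $m\geq1$ with $m^{<n+1}\notin\calM$. By
Proposition~\ref{Prop: height}, the connected graph~$\widehat\frakA$ has a
decomposition of height at most~$n$ and width at most $m^h+h$. We restrict
it to one copy of $\GF(\frakA)$ and add empty bags until the index tree
belongs to~$\calT_n$.
\end{proof}

\section{Concluding remarks}

Besides the hierarchy, the proof yields two descriptions of its levels.
Theorem~\ref{Thm: width} gives the one from~\cite{BC10} in terms of
tree-width and its variants, and Theorem~\ref{Thm: level} gives one in
terms of minors.

The only limitation of $\MSO$ that we have used is
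Theorem~\ref{Thm: union}. It remains true when the logic can count modulo
finitely many fixed numbers. Since a transduction involves only finitely
many formulae, the same proof covers transductions with modulo counting, an
extension already noted in~\cite{BC10}. Incidence structures, on the other
hand, are essential to the argument. They provide the sets of edges in
Lemma~\ref{Lem: minors} and the unique entries in~$(*)$. For adjacency
structures other methods are needed; see~\cite{BO}.

\begin{thebibliography}{99}

\bibitem{BRST}
D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas.
Quickly excluding a forest.
\emph{J. Combin. Theory Ser.~B} 52 (1991), 274--283.

\bibitem{BBR}
E.~Birmel\'e, J.\,A.~Bondy, and B.\,A.~Reed.
Brambles, prisms and grids.
In \emph{Graph Theory in Paris,} Birkh\"auser, 2007, 37--44.

\bibitem{BC10}
A.~Blumensath and B.~Courcelle.
On the monadic second-order transduction hierarchy.
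\emph{Log. Methods Comput. Sci.} 6 (2:2) (2010), 1--28.

\bibitem{BO}
M.~Boja\'nczyk and P.~Ohlmann.
Trees in graphs of large linear cliquewidth.
arXiv:2501.17556.

\bibitem{CM}
H.~Chen and M.~M\"uller.
One hierarchy spawns another: graph deconstructions and the complexity
classification of conjunctive queries.
arXiv:1307.1353.

\bibitem{CE95}
B.~Courcelle and J.~Engelfriet.
A logical characterization of the sets of hypergraphs defined by hyperedge
replacement grammars.
\emph{Math. Systems Theory} 28 (1995), 515--552.

\bibitem{CE12}
B.~Courcelle and J.~Engelfriet.
\emph{Graph Structure and Monadic Second-Order Logic.}
Cambridge University Press, 2012.

\bibitem{Die95}
R.~Diestel.
Graph minors~I: a short proof of the path-width theorem.
\emph{Combin. Probab. Comput.} 4 (1995), 27--30.

\bibitem{DieBook}
R.~Diestel.
\emph{Graph Theory.} 5th edition, Springer, 2017.

\bibitem{GHNOO}
R.~Ganian, P.~Hlin\v en\'y, J.~Ne\v set\v ril, J.~Obdr\v z\'alek, and
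P.~Ossona de Mendez.
Shrub-depth: capturing height of dense graphs.
\emph{Log. Methods Comput. Sci.} 15 (1:7) (2019).

\bibitem{GRS}
R.\,L.~Graham, B.\,L.~Rothschild, and J.\,H.~Spencer.
\emph{Ramsey Theory.} 2nd edition, Wiley, 1990.

\bibitem{KT}
S.~Kreutzer and S.~Tazari.
On brambles, grid-like minors, and parameterized intractability of monadic
second-order logic.
arXiv:0907.3076.

\bibitem{Lib04}
L.~Libkin.
\emph{Elements of Finite Model Theory.} Springer, 2004.

\bibitem{RW12}
B.\,A.~Reed and D.\,R.~Wood.
Polynomial treewidth forces a large grid-like-minor.
\emph{European J. Combin.} 33 (2012), 374--379.

\bibitem{RS83}
N.~Robertson and P.\,D.~Seymour.
Graph minors.~I. Excluding a forest.
\emph{J. Combin. Theory Ser.~B} 35 (1983), 39--61.

\bibitem{RS86}
N.~Robertson and P.\,D.~Seymour.
Graph minors.~V. Excluding a planar graph.
\emph{J. Combin. Theory Ser.~B} 41 (1986), 92--114.

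\bibitem{RS95}
N.~Robertson and P.\,D.~Seymour.
Graph minors.~XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser.~B} 63 (1995), 65--110.

\bibitem{Sey23}
P.~Seymour.
A shorter proof of the path-width theorem.
Preprint, 2023.

\bibitem{She75}
S.~Shelah.
The monadic theory of order.
\emph{Ann. of Math.} 102 (1975), 379--419.

\bibitem{Tam11}
H.~Tamaki.
A polynomial time algorithm for bounded directed pathwidth.
In \emph{Proc. WG 2011,} LNCS 6986, Springer, 2011, 331--342.

\end{thebibliography}

\end{document}
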